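\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Surface tension and Marangoni flow of chemically active fluid interfaces beyond weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a solute that is produced and degraded near a fluid interface changes the surface tension, without expanding in the strength of the sources. We derive an adsorption equation that is exact at any distance from equilibrium. For a source-sink doublet in the double-parabola model we obtain the tension in closed form, to all orders in the source strength and in the feedback of the interface on the solute. Above a threshold strength, the position of its maximum moves from the interfacial scale to the reaction-diffusion scale. Without feedback, the maximum persists at every strength for a class of double wells that includes the quartic and regular-solution models. Finally, we give the Marangoni law at any wavelength and prove that an active steady state can be at rest only if it is planar, cylindrical or spherical.
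\end{abstract}

\maketitle

\section{Introduction}

Many fluid interfaces lie next to an ongoing chemical reaction. Examples are active emulsions and biomolecular condensates~\cite{Weber}, and interfaces approached by catalytic colloids~\cite{Dominguez}. The reaction products change the surface tension, and lateral variations of the tension set the fluid in motion. When the solute chemical potential varies across the interfacial region, equilibrium thermodynamics no longer supplies this tension.

Squarcini and Malgaretti~\cite{SM} studied this problem for a binary mixture coupled to an ideal solute. They computed the excess free energy of the interface to first order in the coupling, using a double-parabola potential and a solute profile that does not feel the interface. For a source-sink doublet they found a maximum at a finite source distance. They also proposed a local tension for slow lateral variations, and argued that it drives Marangoni flow out of equilibrium. Other studies have taken different routes. Cho and Jacobs~\cite{Cho} inferred non-equilibrium tensions from lattice simulations. Ra{\ss}hofer and Frey~\cite{Rasshofer} and Luo \emph{et al.}~\cite{Luo} obtained tensions from effective free energies, which exist for fast reactions or for a class of linear ones. Glavatskiy and Bedeaux~\cite{Glavatskiy} tested numerically the local equilibrium of a driven square-gradient interface. K\"ostler, Steen and Zwicker~\cite{Kostler} described droplet propulsion with the mechanical tension, evaluated from equilibrium profiles at the local chemical potential.

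Here we treat the model of Ref.~\onlinecite{SM} without an expansion in the source strength and without assuming that the solute is equilibrated across the interface. Our results, which to our knowledge are new, are as follows.
\begin{enumerate}
\item[(i)] An exact non-equilibrium adsorption equation, Eq.~\eqref{gibbs}, for any potential and any coupling.
\item[(ii)] Closed forms for the doublet in the double-parabola model, Eqs.~\eqref{closed} and \eqref{closedF}, to all orders in the source strength and in the feedback on the solute. The formula of Ref.~\onlinecite{SM} is the term linear in the strength at zero feedback. The closed forms reveal a threshold, Eq.~\eqref{threshold}, that first-order theory cannot see.
\item[(iii)] A proof that, without feedback, the maximum survives at every source strength for general double wells.
\item[(iv)] The Marangoni law at any wavelength, Eq.~\eqref{marangoni}. For the doublet, the flow is opposite to the one implied by the local tension of Ref.~\onlinecite{SM}.
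\item[(v)] A proof, for any coupling, that only planar, cylindrical and spherical active states can be at rest.
\end{enumerate}
Results (ii) and (iii) concern the limit of weak interaction per solute molecule, with an arbitrary amount of solute.

Section~\ref{sec:model} sets up the model and Sec.~\ref{sec:profiles} gives the density profiles. Section~\ref{sec:tension} treats the tension of a planar interface, and Sec.~\ref{sec:local} lateral variations and flow. We conclude in Sec.~\ref{sec:concl}. Two appendices contain the longer calculations.

\section{The model}\label{sec:model}

\subsection{Inhomogeneous mixture}

Let $\phi$ be the order parameter of the mixture and $\varrho$ the solute density. With $k_{\rm B}T=1$, the free energy is
\begin{equation}
\mathcal F=\int\dd\mathbf r\Bigl[\frac K2|\nabla\phi|^2+W(\phi)+\omega\phi\varrho+\varrho(\ln\varrho-1)\Bigr],
\end{equation}
where $W$ is a double well with minima $W(\pm\phi_b)=0$. Our $K$ and $\omega$ are $K\rho^2$ and $K\rho^2\bar\omega$ in Ref.~\onlinecite{SM}. The chemical potentials are
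\begin{equation}\label{mus}
\mu_\phi=W'(\phi)-K\nabla^2\phi+\omega\varrho,\qquad \mu=\ln\varrho+\omega\phi .
\end{equation}
As in that work, the mixture relaxes quickly, so that $\mu_\phi$ is uniform.

\subsection{Out of equilibrium}

The solute is produced at rate $S$ and decays with lifetime $\tau$. In a steady state with velocity $\mathbf v$,
\begin{equation}\label{solute}
\nabla\cdot(\mathbf J+\varrho\mathbf v)=S-\varrho/\tau,\qquad \mathbf J=-D\varrho\nabla\mu .
\end{equation}
To describe flow we add the Stokes equations with the usual diffuse-interface force~\cite{AMW},
\begin{equation}\label{stokes}
\eta\nabla^2\mathbf v-\nabla p+\mathbf f=0,\qquad \nabla\cdot\mathbf v=0,\qquad
\mathbf f=-\phi\nabla\mu_\phi-\varrho\nabla\mu .
\end{equation}
By Eq.~\eqref{mus}, $\mathbf f$ equals $-\nabla\cdot\mathsf T$ plus a gradient, where $T_{ij}=K\partial_i\phi\,\partial_j\phi$. For a planar state, which depends only on $z$, the fluid is at rest. Its mechanical tension is the integrated stress anisotropy~\cite{KB,RW},
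\begin{equation}\label{gamma}
\gamma=K\int\dd z\,\phi'(z)^2 .
\end{equation}
Section~\ref{sec:local} shows that this quantity, rather than the excess free energy, controls the flow.

\subsection{Reduced variables}

For the doublet we take $W$ even and
\begin{equation}
S=\varrho_\infty/\tau+S_0[\delta(z-a)-\delta(z+a)],\qquad \mu_\phi=\omega\varrho_\infty,\qquad a\ge0 .
\end{equation}
The background $\varrho_\infty$ is absent from Ref.~\onlinecite{SM}. It allows the density to stay positive near the sink. Let $\kappa^2=W''(\phi_b)/K$ and $\lambda=\sqrt{D\tau}$. We measure lengths in units of $\kappa^{-1}$, $\phi$ in units of $\phi_b$, and tensions in units of $K\kappa\phi_b^2$. We set $U=W/(K\kappa^2\phi_b^2)$ and $h=\omega(\varrho-\varrho_\infty)/(K\kappa^2\phi_b)$. Equations \eqref{mus} and \eqref{solute} become
\begin{align}
-\phi''+U'(\phi)&=-h,\label{red1}\\
-h''+m^2h&=[(\epsilon+\nu h)\phi']'+2mg[\delta(z-a)-\delta(z+a)],\label{red2}
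\end{align}
with
\begin{equation}
m=\frac1{\kappa\lambda},\qquad g=\frac{\omega S_0\lambda}{2DK\kappa^2\phi_b},\qquad
\epsilon=\frac{\omega^2\varrho_\infty}{K\kappa^2},\qquad \nu=\omega\phi_b .
\end{equation}
Here $g$ is the source strength of Ref.~\onlinecite{SM}, $\epsilon$ measures the feedback of the interface on the solute, and $2\nu$ is the free energy of transfer of one molecule between the phases. The first-order theory has $\epsilon=\nu=0$ and keeps terms linear in $g$.

In all doublet calculations we take $\nu\to0$ at fixed $g$ and $\epsilon$. Since $\varrho/\varrho_\infty=1+\nu h/\epsilon$, the density is then positive for any $\epsilon>0$. The equations admit odd solutions, which obey the mass constraint of Ref.~\onlinecite{SM}. We write $\psi=-\phi$, with $\psi\to\pm1$ and $h\to0$ as $z\to\pm\infty$.

\section{Density profiles due to a source-sink doublet}\label{sec:profiles}

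\subsection{Double parabola with feedback}

Let $U=\frac12(|\phi|-1)^2$~\cite{Parry}. As in other piecewise linear reaction-diffusion models~\cite{Rinzel}, we assume a single zero crossing, solve, and then verify the assumption. If $\sgn\psi=\sgn z$, Eq.~\eqref{red1} reads $h=-\psi''+\psi-\sgn z$. Inserting this into Eq.~\eqref{red2} gives
\begin{equation}\label{fourth}
P(-i\partial_z)\psi=(m^2-\partial_z^2)\sgn z+2mg[\delta(z-a)-\delta(z+a)],
\end{equation}
where
\begin{equation}
P(k)=(k^2+1)(k^2+m^2)-\epsilon k^2=(k^2+\alpha^2)(k^2+\beta^2).
\end{equation}
The roots satisfy
\begin{equation}
\alpha\beta=m,\qquad b\equiv\alpha+\beta=\sqrt{(1+m)^2-\epsilon},\qquad \beta-\alpha=\sqrt{(1-m)^2-\epsilon}.
\end{equation}
We assume $0\le\epsilon\le(1-m)^2$, so that they are real and positive. Coincident roots are understood as a limit. With $\Delta=\beta^2-\alpha^2$, the inverse Fourier transforms of $1/P$ and $1/P^2$ are
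\begin{align}
G(z)&=\frac1{2\Delta}\Bigl(\frac{\ee^{-\alpha|z|}}{\alpha}-\frac{\ee^{-\beta|z|}}{\beta}\Bigr),\\
Q(z)&=\frac1{\Delta^2}\Bigl[\frac{(1+\alpha|z|)\ee^{-\alpha|z|}}{4\alpha^3}
+\frac{(1+\beta|z|)\ee^{-\beta|z|}}{4\beta^3}-2G(z)\Bigr].\label{Q}
\end{align}
The bounded solution of Eq.~\eqref{fourth} is
\begin{equation}\label{profile}
\psi(z)=2m^2\int_0^z\dd z'\,G(z')-2G'(z)+2mg[G(z-a)-G(z+a)].
\end{equation}
The kernel $G$ is positive and decreases with $|z|$. For $g\ge0$ and $z>0$, the first two terms are therefore positive and the third is non-negative. This verifies the assumption, so Eq.~\eqref{profile} solves the nonlinear problem for every $g\ge0$. For $g<0$ it remains a solution as long as it stays positive on $z>0$.

\subsection{General double well}\label{sec:generalU}

We also consider smooth even potentials, normalized by $U(1)=U'(1)=0$ and $U''(1)=1$, such that
\begin{equation}\label{class}
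U'''(\psi)>0\quad\text{for }\psi>0,\qquad U'\text{ is unbounded above}.
\end{equation}
Both the quartic well and the logarithmic regular-solution free energy satisfy these conditions. For this class we set $\epsilon=0$. On $z>0$ the profile then obeys
\begin{equation}\label{half}
-\psi''+U'(\psi)=g\,e_a(z),\qquad \psi(0)=0,\qquad e_a(z)=\ee^{-m|z-a|}-\ee^{-m(z+a)} .
\end{equation}
Let $\psi_0$ be the free interface, obtained for $g=0$. Appendix~\ref{appB} shows that for every $g>0$ there is exactly one bounded solution with $\psi\ge\psi_0$, and that it is differentiable in $a$.

\section{Surface tension in the presence of a reacting solute}\label{sec:tension}

\subsection{Adsorption equation away from equilibrium}

We first work with the full model in the original units, for any smooth $W$. Consider a differentiable family of planar steady states, generated by changing the sources, $D$, $\tau$ or $\mu_\phi$. Denote the derivative along the family by $\delta$. We assume that the variations are bounded and that all gradients decay exponentially.

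Applying $\partial_z$ and $\delta$ to the first of Eqs.~\eqref{mus} gives
\begin{equation}
K\phi'''=W''\phi'+\omega\varrho',\qquad K\delta\phi''=W''\delta\phi+\omega\,\delta\varrho-\delta\mu_\phi .
\end{equation}
The Wronskian $Y=K(\phi'\delta\phi'-\phi''\delta\phi)$ therefore satisfies
\begin{equation}
Y'=\omega(\phi'\delta\varrho-\varrho'\delta\phi)-\phi'\delta\mu_\phi .
\end{equation}
Integration by parts gives both $\int Y=2K\int\phi'\delta\phi'=\delta\gamma$ and $\int Y=-\int zY'$. Hence
\begin{equation}\label{gibbs0}
\delta\gamma=\int\dd z\,z\,\bigl[\omega(\varrho'\delta\phi-\phi'\delta\varrho)+\phi'\delta\mu_\phi\bigr].
\end{equation}
Now $\omega(\varrho'\delta\phi-\phi'\delta\varrho)=\varrho'\delta\mu-\mu'\delta\varrho$ and $\mu'=-J/(D\varrho)$, so
\begin{equation}\label{gibbs}
\boxed{\;\delta\gamma=\int\dd z\,z\,\Bigl[\varrho'\,\delta\mu+\phi'\,\delta\mu_\phi+\frac JD\,\frac{\delta\varrho}{\varrho}\Bigr].\;}
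\end{equation}
The result does not depend on the origin of $z$, because $\int Y'=0$. At equilibrium $J=0$ and $\delta\mu$ is uniform. Since $-\int z\varrho'$ and $-\int z\phi'$ are the adsorptions at the surface $z=0$, Eq.~\eqref{gibbs} then reduces to the Gibbs equation~\cite{RW}. Out of equilibrium, $\delta\mu$ is sampled across the whole layer and the solute current adds a term.

As a first application, start from the solute-free profile $\bar\phi(z)$ and choose the origin so that $\int z\bar\phi'=0$. To first order in the amount of solute, and for any $W$ and $\omega$, Eq.~\eqref{gibbs0} gives
\begin{equation}\label{dilute}
\gamma-\gamma|_{\varrho=0}=-\omega\int\dd z\,z\,\bar\phi'(z)\varrho(z).
\end{equation}

We now return to reduced units. The tension of Ref.~\onlinecite{SM} is the excess free energy over a sharp step,
\begin{equation}\label{gammaF}
\gamma_{\mathcal F}=\int\dd z\,\Bigl[\tfrac12\psi'^2+U(\psi)-h(\psi-\sgn z)\Bigr].
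\end{equation}
Equation~\eqref{red1} implies $(\frac12\psi'^2-U)'=-h\psi'$, and so $\int(\frac12\psi'^2-U)=\int zh\psi'$. One more integration by parts yields the exact relation
\begin{equation}
\gamma-\gamma_{\mathcal F}=\int\dd z\,z\,h'(z)\,[\sgn z-\psi(z)].
\end{equation}
The two tensions thus differ, in general already at first order, when the solute varies across the interface.

\subsection{Closed form for the doublet}

By Eq.~\eqref{fourth}, the Fourier transform of $\psi'$ is $2\Psi$, with
\begin{equation}\label{Psi}
\Psi(k)=\frac{k^2+m^2+2mgk\sin ka}{P(k)} .
\end{equation}
Parseval's identity gives $\gamma=4\int\Psi^2\,\dd k/2\pi$. Expanding the square and using the integrals of Appendix~\ref{appA}, we find
\begin{equation}\label{closed}
\boxed{\;\gamma(a)=\frac{(1+m)^2}{b^3}+\frac mb
+16mg\bigl[Q'''(a)-m^2Q'(a)\bigr]
+g^2\Bigl[\frac{2m}{b^3}+8m^2Q''(2a)\Bigr].\;}
\end{equation}
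The same appendix gives, with $N=Q-Q''$,
\begin{equation}\label{closedF}
\gamma_{\mathcal F}(a)-\gamma_{\mathcal F}(0)=8mg\bigl[\epsilon Q'(a)-G'(a)\bigr]-4m^2g^2\bigl[N(0)-N(2a)\bigr].
\end{equation}
Neither expression is truncated: in this model the series in $g$ terminates.

For $\epsilon=0$ we have $\gamma(0)=\gamma_{\mathcal F}(0)=1$. The terms linear in $g$ are $g\Sigma$ for $\gamma_{\mathcal F}$ and $gA$ for $\gamma$, where
\begin{equation}\label{A}
\Sigma=\frac{4m(\ee^{-ma}-\ee^{-a})}{1-m^2},\qquad
A=\frac{8m(\ee^{-ma}-\ee^{-a})}{(1-m^2)^2}-\frac{4ma\,\ee^{-a}}{1-m^2}.
\end{equation}
The function $\Sigma$ is the scaling function of Ref.~\onlinecite{SM}, and $A$ agrees with Eq.~\eqref{dilute}. For $m\to0$ at fixed $ma$, the ratio $A/\Sigma$ tends to $2$. At large $g$ and $a>0$ the excess free energy becomes negative, whereas $\gamma$ is always positive.

The maximum of the tension follows from a sum rule. Since $Q'(0)=0$, the function $Q''(2a)$ integrates to zero over $a>0$. Equation~\eqref{closed} therefore gives
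\begin{equation}\label{sumrule}
\gamma(\infty)-\gamma(0)=\frac{2mg^2}{b^3},\qquad
\int_0^\infty\dd a\,[\gamma(a)-\gamma(\infty)]=\frac{4g(1+m+b^2)}{b^3}.
\end{equation}
For $g>0$ both quantities are positive. Hence $\gamma$ somewhere exceeds $\gamma(\infty)$, which in turn exceeds $\gamma(0)$. \emph{The tension has its maximum at a finite distance $a_{\max}>0$ for every $g>0$ and every $0\le\epsilon\le(1-m)^2$.}

\subsection{Position of the maximum}

The reaction-diffusion length is usually much larger than the interfacial width. We therefore let $m\to0$ at fixed $g>0$ and $\epsilon<1$, and put $\tilde g=g\sqrt{1-\epsilon}$. Appendix~\ref{appA} shows that, uniformly in $a$,
\begin{equation}\label{smallm}
\gamma(a)-\gamma(0)=\frac{2m}{(1-\epsilon)^{5/2}}\Bigl[\Phi(\alpha a)-2\tilde g(2+\beta a)\ee^{-\beta a}\Bigr]+O(m^2),
\end{equation}
where
\begin{equation}
\Phi(x)=2\tilde g(2-\epsilon x)\ee^{-x}+\tilde g^2\bigl[1-(1-2x)\ee^{-2x}\bigr].
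\end{equation}
The second term in the bracket of Eq.~\eqref{smallm} is negative and vanishes for $a\gg1$. Thus $\alpha a_{\max}$ tends to the maximizer of $\Phi$ on $[0,\infty]$, provided that it is unique. We have
\begin{equation}
\Phi'(x)=4\tilde g(1-x)\ee^{-2x}\Bigl[\tilde g-\ee^{x}\Bigl(\frac1{1-x}+\frac\epsilon2\Bigr)\Bigr].
\end{equation}
For $x>1$, $\Phi'$ has the sign of the increasing function $\epsilon-2/(x-1)-2\tilde g\ee^{-x}$, and $\Phi(\infty)=\tilde g^2<\Phi(1)$. Since also $\Phi'(1)<0$, the maximum lies in $[0,1)$. There the last bracket decreases strictly from $\tilde g-1-\epsilon/2$ to $-\infty$, so the maximizer is unique. It is nonzero exactly when $g$ exceeds
\begin{equation}\label{threshold}
g_*=\frac{1+\epsilon/2}{\sqrt{1-\epsilon}} .
\end{equation}
Restoring units, $a_{\max}/\lambda\to0$ for $g\le g_*$, while for $g>g_*$
\begin{equation}
\frac{a_{\max}}\lambda\to x_*\sqrt{1-\epsilon},\qquad
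\ee^{x_*}\Bigl(\frac1{1-x_*}+\frac\epsilon2\Bigr)=\tilde g,\qquad 0<x_*<1 .
\end{equation}
First-order theory places the maximum at $a_{\max}\simeq\kappa^{-1}\ln(\kappa\lambda)$ whatever the strength~\cite{SM}. Above $g_*$ the tension peaks much farther out, at a finite fraction of $\lambda$, because the stress in the distorted layers around the source and the sink becomes important.

\subsection{Beyond the double parabola}\label{sec:beyond}

The maximum is not an artifact of the piecewise parabolic potential. \emph{For every potential satisfying Eq.~\eqref{class}, every $m>0$ and every $g>0$, the tension of the profile in Sec.~\ref{sec:generalU} increases at $a=0$ and decreases for all sufficiently large $a$.} More precisely,
\begin{align}
\partial_a\gamma\big|_{a=0}&=4mg\int_0^\infty\dd z\,z\,\psi_0'(z)\,\ee^{-mz},\label{slope0}\\
\lim_{a\to\infty}\ee^{ma}\partial_a\gamma&=-4mg\int_0^\infty\dd z\,z\,\psi_0'(z)\sinh mz ,\label{slopeinf}
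\end{align}
where the last limit is $-\infty$ for $m\ge1$. Both expressions are exact in $g$. The proof, in Appendix~\ref{appB}, combines Eq.~\eqref{gibbs0} with a comparison argument.

\section{Local surface tension}\label{sec:local}

\subsection{Marangoni law at any wavelength}

Now let the fields vary along the interface, in an unbounded fluid of uniform viscosity. Consider one lateral Fourier mode $\ee^{iqx}$ with $q>0$. In Fourier space, Eq.~\eqref{stokes} gives
\begin{equation}
\hat v_x=\frac{k^2\hat f_x-qk\hat f_z}{\eta(q^2+k^2)^2},
\end{equation}
where $k$ is conjugate to $z$. Integrating over $k$, we obtain the tangential velocity in the plane $z=0$:
\begin{equation}\label{gM}
v_x(q,0)=\frac{i\gamma_{\rm M}(q)}{4\eta},\qquad
\gamma_{\rm M}(q)=\int\dd z\,\ee^{-q|z|}\Bigl[\frac{1-q|z|}{iq}f_x+zf_z\Bigr].
\end{equation}
A sharp interface with tension $\gamma_q\ee^{iqx}$ has $f_x=iq\gamma_q\delta(z)$, and hence $\gamma_{\rm M}=\gamma_q$. Thus $\gamma_{\rm M}$ is the tension that one would infer from the flow.

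Gradients do not contribute to Eq.~\eqref{gM}, so we may insert $f_j=-iqT_{xj}-\partial_zT_{zj}$. Integration by parts gives
\begin{equation}\label{marangoni}
\gamma_{\rm M}(q)=\int\dd z\,(1-q|z|)\,\ee^{-q|z|}\bigl[T_{zz}-T_{xx}+2i\sgn(z)\,T_{xz}\bigr],
\end{equation}
where $T_{ij}$ now denotes the Fourier component of the stress. This identity holds for any potential, coupling and wavelength.

Suppose that $\mathsf T$ is confined to a layer of thickness $d$, and that all lateral variations have wave numbers of order $q\ll1/d$. The weight in Eq.~\eqref{marangoni} then tends to one. Relative to $T_{zz}$, the components $T_{xz}$ and $T_{xx}$ are of order $qd$ and $(qd)^2$. The local tension is therefore Eq.~\eqref{gamma}, evaluated in each column of fluid. This extends a familiar equilibrium result~\cite{AMW,Kostler} to a solute that is out of equilibrium within the layer. If advection is negligible, the local tension of a slowly modulated doublet is Eq.~\eqref{closed} at the local values of $g$ and $a$.

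As an example at finite $q$, take a doublet of strength $g\ee^{iqx}$ with $\epsilon=0$, to first order in $g$. The solute field is odd in $z$, and for $z>0$ it equals
\begin{equation}
h=\frac{mg}{n}\bigl(\ee^{-n|z-a|}-\ee^{-n(z+a)}\bigr),\qquad n=\sqrt{m^2+q^2}.
\end{equation}
Up to a gradient, the force is $f_z=h\psi_0'$, and Eq.~\eqref{gM} gives
\begin{equation}\label{sign}
\gamma_{\rm M}(q)=2\int_0^\infty\dd z\,z\,\ee^{-qz}h(z)\psi_0'(z).
\end{equation}
For the double parabola, with $s=1+q$, this is
\begin{equation}
\gamma_{\rm M}(q)=4mg\Bigl[\frac{2s(\ee^{-na}-\ee^{-sa})}{(s^2-n^2)^2}-\frac{a\,\ee^{-sa}}{s^2-n^2}\Bigr],
\end{equation}
which tends to $gA$ as $q\to0$.

By Eq.~\eqref{sign}, $\gamma_{\rm M}/g$ is positive for every $a>0$, every $q$ and every double well. The interface flows toward regions of larger $g$. The local tension of Ref.~\onlinecite{SM} includes the free energy of the reference state, and equals $1+gF$ with
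\begin{equation}
F=-\frac4m+\frac{4}{m(1-m^2)}\bigl[(1+m^2)\ee^{-ma}-2m^2\ee^{-a}\bigr].
\end{equation}
For $m<1$ this function decreases from $F=0$ at $a=0$. Used as a Marangoni tension, it would therefore give a flow in the wrong direction.

\subsection{At and away from equilibrium}

At equilibrium $\mathbf f=0$ and there is no flow. This remains true in an external potential, which is simply included in $\mu$. Away from equilibrium, a state with planar, cylindrical or spherical symmetry can also be at rest, since its force is a gradient. We now show that there are no other possibilities. We use the full model in the original units.

\emph{Let $W$ be an analytic double well, $\omega\ne0$ and $\tau<\infty$. Consider a smooth steady state with $\varrho>0$, and a connected open region $\mathcal D$ in which $S=s_0+s_1\phi$ with constant $s_0$ and $s_1$. If $\mathbf v=0$ in $\mathcal D$, then throughout $\mathcal D$ the fields $\phi$ and $\varrho$ are constant along a family of parallel planes, coaxial cylinders or concentric spheres.}

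The assumption on $S$ covers source-free regions, uniform production, and production that favors one phase. The argument follows an idea of von Zeipel for rotating stars~\cite{Zeipel}, and of Serrin for Korteweg fluids with general constitutive coefficients~\cite{Serrin}. Here it is the solute balance that overdetermines the problem.

With $\mathbf v=0$, we can solve Eqs.~\eqref{mus} and \eqref{solute} for $\nabla^2\phi$ and $\nabla^2\varrho$ as analytic functions of the fields and their gradients. Smooth solutions of such an elliptic system are analytic~\cite{Morrey}. If $\phi$ is constant, so is $\varrho$, by Eq.~\eqref{mus}. Otherwise we choose a small neighborhood in which $\nabla\phi\ne0$.

Rest requires
\begin{equation}
0=\nabla\times\mathbf f=-\omega\,\nabla\varrho\times\nabla\phi .
\end{equation}
Hence $\varrho=C(\phi)$ in this neighborhood, for some analytic function $C$. With $M=C'+\omega C$, the two field equations become
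\begin{align}
K\nabla^2\phi&=W'(\phi)+\omega C(\phi)-\mu_\phi,\label{rest1}\\
D\bigl[M'(\phi)|\nabla\phi|^2+M(\phi)\nabla^2\phi\bigr]&=C(\phi)/\tau-s_0-s_1\phi .\label{rest2}
\end{align}

We first show that $M$ is not constant. If it were, then $C=M/\omega+c\,\ee^{-\omega\phi}$ for some constant $c$. For $M=0$, Eq.~\eqref{rest2} would require $c\,\ee^{-\omega\phi}/\tau=s_0+s_1\phi$ on an interval. This forces $c=0$ and $\varrho=0$, which is excluded. For $M\ne0$, Eqs.~\eqref{rest1} and \eqref{rest2} would make $W'$ an affine function plus a multiple of $\ee^{-\omega\phi}$. This would hold on an interval, and hence everywhere by analyticity. Such a function has at most two zeros unless it vanishes identically, whereas a double well has three critical points.

We may therefore shrink the neighborhood so that $M'\ne0$. Then both $\nabla^2\phi$ and $|\nabla\phi|$ are functions of $\phi$ alone. The function $r=\int\dd\phi/|\nabla\phi|$ satisfies $|\nabla r|=1$, so it is the signed distance from a level surface. If $k_1$ and $k_2$ are the principal curvatures of that surface, then
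\begin{equation}
\nabla^2r=\frac{k_1}{1+k_1r}+\frac{k_2}{1+k_2r}.
\end{equation}
The left side depends only on $r$. Its value and slope at $r=0$ show that $k_1+k_2$ and $k_1^2+k_2^2$ are constant on the surface. A surface with constant principal curvatures is part of a plane, a circular cylinder or a sphere~\cite{LeviCivita}. The other level surfaces are parallel to it.

Finally, let $X$ be any infinitesimal rigid motion that preserves this family of surfaces. The analytic functions $X\cdot\nabla\phi$ and $X\cdot\nabla\varrho$ vanish in the neighborhood, and hence in all of $\mathcal D$. This completes the proof.

Two consequences follow, at any coupling strength. First, if $S=s_0+s_1\phi$ everywhere, no steady pair of droplets and no periodic lattice of droplets or cylinders can be at rest.

Second, consider a catalyst confined to a ball, with $S=0$ outside, $\varrho>0$, and $\varrho\to0$ at infinity. Let an interface extend to infinity, so that $\phi$ has different limits as $z\to\pm\infty$. Then the fluid outside the ball cannot be at rest. Concentric spheres are excluded by the two limits of $\phi$. For planes or cylinders, choose a member of the family that misses the ball. It is unbounded and $\varrho$ is constant on it, so $\varrho=0$ there, a contradiction. The Marangoni flow anticipated in Refs.~\onlinecite{Dominguez,SM} is thus unavoidable, whatever the shape, strength and position of the catalyst and however the interface deforms.

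\section{Conclusions}\label{sec:concl}

We have extended the theory of Ref.~\onlinecite{SM} beyond first order in the coupling. For planar interfaces, Eq.~\eqref{gibbs} replaces the Gibbs adsorption equation at any distance from equilibrium. For the doublet, Eqs.~\eqref{closed} and \eqref{closedF} give the mechanical tension and the excess free energy to all orders in the source strength and the feedback. The maximum of the tension persists at every $g>0$, also for smooth double wells without feedback. In the double-parabola model it moves out to the reaction-diffusion scale above $g_*$.

For laterally varying states, the flow is set by the mechanical tension and its finite-wavelength form, Eq.~\eqref{marangoni}. Rest is possible only in three geometries. Steady patterns computed in this model without hydrodynamics are therefore not steady states of the fluid unless they have one of these symmetries.

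Some questions remain open. The closed forms require $\nu\to0$, and we have verified the single crossing only for $g\ge0$ and $\epsilon\le(1-m)^2$. We have not shown that the maximum is unique at finite $m$, and we have not studied stability against undulations, which feedback may affect. The result on rest is a necessary condition and gives no lower bound on the speed of the flow.

\appendix

\section{Fourier integrals}\label{appA}

Write $\langle\,\cdot\,\rangle=\int(\,\cdot\,)\,\dd k/2\pi$ and $P=k^4+c_1k^2+c_0$, so that $m=\sqrt{c_0}$ and $b^2=c_1+2\sqrt{c_0}$. Residues give $\langle1/P\rangle=1/(2mb)$ and $\langle k^2/P\rangle=1/(2b)$. Differentiating with respect to $c_0$ and $c_1$, we obtain for $I_j=\langle k^{2j}/P^2\rangle$
\begin{equation}
I_0=\frac1{4m^3b}+\frac1{4m^2b^3},\qquad I_1=\frac1{4mb^3},\qquad I_2=\frac1{4b^3}.
\end{equation}
The three terms of $4\langle\Psi^2\rangle$ are
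\begin{align}
4\langle(k^2+m^2)^2/P^2\rangle&=4(I_2+2m^2I_1+m^4I_0),\\
16mg\langle k(k^2+m^2)\sin(ka)/P^2\rangle&=16mg[Q'''(a)-m^2Q'(a)],\\
16m^2g^2\langle k^2\sin^2(ka)/P^2\rangle&=8m^2g^2[I_1+Q''(2a)].
\end{align}
Their sum is Eq.~\eqref{closed}. Since $Q(0)=I_0$ and $Q''(0)=-I_1$, the second term integrates over $a>0$ to $16mg(I_1+m^2I_0)$. This gives Eq.~\eqref{sumrule}.

Next, insert $h=-\psi''+\psi-\sgn z$ into Eq.~\eqref{gammaF} and integrate by parts on each half-line:
\begin{equation}
\gamma_{\mathcal F}=2\psi'(0)-\tfrac12\!\int\!\psi'^2-\tfrac12\!\int\!(\psi-\sgn z)^2
=\bigl\langle4\Psi-2\Psi^2-2(\Psi-1)^2/k^2\bigr\rangle .
\end{equation}
Split $\Psi=\Psi_0+\Psi_1$ with $\Psi_1=2mgk\sin(ka)/P$, and note that $\Psi_0-1=-k^2(k^2+m^2-\epsilon)/P$. The terms that depend on $a$ are
\begin{equation}
4\langle\Psi_1(1-\epsilon/P)\rangle-2\langle\Psi_1^2(1+k^{-2})\rangle ,
\end{equation}
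which is Eq.~\eqref{closedF}.

For $m\to0$ we have $\beta^2=1-\epsilon+O(m^2)$ and $\alpha=m/\beta$. Up to relative corrections $O(m^2)$ in each coefficient, Eq.~\eqref{Q} becomes, for $z\ge0$,
\begin{equation}
Q(z)=\frac1{\beta^4}\Bigl[\frac{(1+\alpha z)\ee^{-\alpha z}}{4\alpha^3}+\frac{(5+\beta z)\ee^{-\beta z}}{4\beta^3}\Bigr].
\end{equation}
With $x=\alpha a$, the coefficients of $g$ and $g^2$ in Eq.~\eqref{closed} are then
\begin{equation}
\frac{4m}{\beta^4}\bigl[(2-\epsilon x)\ee^{-x}-(2+\beta a)\ee^{-\beta a}\bigr]
\quad\text{and}\quad
\frac{2m}{\beta^3}\bigl[1-(1-2x)\ee^{-2x}\bigr],
\end{equation}
with errors $O(m^2)$ uniformly in $a$. This is Eq.~\eqref{smallm}.

\section{General double wells}\label{appB}

All functions in this appendix are defined on $z\ge0$. The constants $c,C>0$ may depend on $U$, $g$ and $m$, but not on $a$.

\emph{Comparison.} The slope $u=\psi_0'=\sqrt{2U(\psi_0)}$ satisfies $c\,\ee^{-z}\le u\le C\ee^{-z}$ and $u'/u\to-1$. It is a positive solution of $L_0u=0$, where $L_0=-\partial_z^2+U''(\psi_0)$. The Dirichlet Green's function of $L_0$ is
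\begin{equation}
R_0(z,z')=u(z)u(z')\int_0^{\min(z,z')}\frac{\dd t}{u(t)^2}\le C\ee^{-|z-z'|}.
\end{equation}
Because $L_0$ has positive decaying and growing solutions, $L_0+V$ obeys the maximum principle on bounded functions for every bounded $V\ge0$~\cite{PW}. Its Green's function $R$ satisfies $0\le R\le R_0$.

\emph{The profile.} Since $0\le e_a\le1$, the function $\psi_0$ is a subsolution of Eq.~\eqref{half}, and a constant $\psi_+>1$ with $U'(\psi_+)=g$ is a supersolution. A solution therefore exists between them. Because $U''$ is increasing, the difference of two solutions lying above $\psi_0$ is annihilated by an operator $L_0+\tilde V$ with $\tilde V\ge0$, and so vanishes. The same comparison, applied to difference quotients, gives differentiability in $a$. Applied to $\psi-\psi_0$, it gives
\begin{equation}
0\le\psi-\psi_0\le gR_0e_a .
\end{equation}
Put $V=U''(\psi)-U''(\psi_0)$ and $L=L_0+V$. It follows that $0\le V\le C$, $\int V\le C$ and $|\psi'|\le C$. As $a\to\infty$, we have $V\to0$ and $\psi'\to u$ locally uniformly.

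\emph{The derivative of the tension.} Let $w=\partial_a\psi+\psi'$. Differentiating Eq.~\eqref{half} gives
\begin{equation}
Lw=g(\partial_ae_a+e_a')=2mg\,\ee^{-m(z+a)},\qquad w(0)=\psi'(0).
\end{equation}
The derivation of Eq.~\eqref{gibbs0} uses only the equation for $\phi$, so it applies here and reads $\partial_a\gamma=2g\int_0^\infty z(\psi'\partial_ae_a-e_a'\partial_a\psi)$. Equivalently,
\begin{equation}\label{master}
\frac{\ee^{ma}}{2g}\,\partial_a\gamma=2m\int_0^\infty\dd z\,z\psi'\ee^{-mz}-\ee^{ma}\int_0^\infty\dd z\,z\,e_a'\,w .
\end{equation}
At $a=0$ we have $e_a=0$ and $\psi=\psi_0$, which proves Eq.~\eqref{slope0}. As $a\to\infty$, the first term tends to $2m\int zu\,\ee^{-mz}$.

\emph{Large distances.} Write $w=\theta u+w_2$, where $w_2=2mg\,R\,\ee^{-m(z+a)}$. Then
\begin{equation}
0\le w_2\le C\ee^{-ma}\ee^{-\min(1,m)z/2}.
\end{equation}
Since $|e_a'|\le2m$ and $e_a'\to0$ pointwise, the contribution of $w_2$ to Eq.~\eqref{master} vanishes as $a\to\infty$, by dominated convergence.

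The remainder $\theta u$ is the positive decaying solution of $L(\theta u)=0$. It has $\theta(0)=\psi'(0)/u(0)\ge1$, and $\theta(0)\to1$ as $a\to\infty$. From $(u^2\theta')'=Vu^2\theta$ we obtain
\begin{equation}
-\theta'(z)=u(z)^{-2}\int_z^\infty\dd t\,Vu^2\theta\ge0 .
\end{equation}
Thus $\theta$ is non-increasing, and
\begin{equation}
0\le-\frac{\theta'(z)}{\theta(z)}\le C\int_z^\infty\dd t\,\ee^{-2(t-z)}V(t).
\end{equation}
The bound $\int V\le C$ then gives $c\le\theta\le C$. Moreover, $\theta\to1$ pointwise as $a\to\infty$.

For $m<1$, we have $\ee^{ma}|e_a'|\le2m\,\ee^{mz}$ and $\ee^{ma}e_a'\to2m\cosh mz$. Since $zu\,\ee^{mz}$ is integrable, the right side of Eq.~\eqref{master} tends to
\begin{equation}
2m\int_0^\infty\dd z\,zu\,(\ee^{-mz}-\cosh mz)=-2m\int_0^\infty\dd z\,zu\sinh mz ,
\end{equation}
which is Eq.~\eqref{slopeinf}.

For $m\ge1$, note that $e_a'$ is positive for $z<a$ and negative for $z>a$. As $\theta$ is non-increasing,
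\begin{equation}
\int_0^\infty\dd z\,z\,e_a'\,\theta u\ge\theta(a)\int_0^\infty\dd z\,z\,e_a'\,u=-\theta(a)\int_0^\infty\dd z\,e_a\,(zu)' .
\end{equation}
There is a fixed $z_0$ beyond which $-(zu)'\ge c\,\ee^{-z}$. Also, $\ee^{ma}e_a=2\sinh mz$ for $z<a$. Hence
\begin{equation}
-\ee^{ma}\int_0^\infty\dd z\,e_a(zu)'\ge-C+c\int_{z_0}^a\dd z\,\ee^{-z}\sinh mz\longrightarrow\infty .
\end{equation}
Since $\theta(a)\ge c$, the right side of Eq.~\eqref{master} tends to $-\infty$. This proves the statement of Sec.~\ref{sec:beyond}.

\end{document}
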